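# Having Countably Many Extensions is $\Pi^1_1$-complete for Finitely Axiomatisable Modal Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normal extensions of a modal logic form a lattice that is either countable or of the size of the continuum. We show that recognising the countable case from a finite axiomatisation is $\Pi^1_1$-complete, as is deciding whether all extensions are finitely axiomatisable. We also show that the space of normal modal logics has Cantor–Bendixson rank $\omega_1^{CK}$. These results come from a representation theorem: the ideal lattice of any computably enumerable distributive semilattice, with two new elements on top, is the lattice of extensions of a finitely axiomatisable logic. The theorem also answers, for finite signatures, a question of Jackson and Lee on independent systems of identities.

## 1 Introduction

**Lattices of Modal Logics.** The normal extensions of a modal logic $L$ form a lattice $\mathrm{NExt}\,L$, dual to a lattice of varieties of modal algebras [5, 12]. Some of these lattices are small. All normal extensions of $\mathbf{S4.3}$ are finitely axiomatisable [7], so there are countably many of them. The same holds for $\mathbf{K.alt}_1$, the logic of frames whose points have at most one successor [21, 2]. Allowing two successors gives the logic $\mathbf{K.alt}_2$, which has continuum many extensions [2].

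**Counting Extensions.** Aguilera, Bezhanishvili and Takahashi [1] showed that no other infinite cardinality occurs, because intervals of logics are closed subsets of the Cantor space. This leaves two questions. How hard is it to tell from the axioms which case holds? And how long is the Cantor–Bendixson process that separates the cases? Many properties of finitely axiomatisable logics are known to be undecidable [23, 5, 12], but a reduction from the halting problem does not exclude an arithmetical criterion. As far as we know, both questions have been open.

Behind them lies the problem of which lattices can occur. Ježek [10] represented every algebraic lattice with countably many compact elements as an interval of equational theories. Whole lattices of extensions are represented in [11], using infinite signatures. Neither result provides finite axiomatisations. This is why the negative answer in [1] to Question 6.4(i) of Jackson and Lee [9] needs an infinite signature, and the finite case is posed in [1] as an open problem. On the modal side, Kracht [13] measured lattices of extensions by an ordinal depth.

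**Overview and results.** We prove that having countably many extensions is $\Pi^1_1$-complete, and that so is having only finitely axiomatisable extensions. We prove that the space of normal modal logics has Cantor–Bendixson rank $\omega_1^{CK}$, the least non-computable ordinal. All of this holds already above $\mathbf{K.alt}_2$. We also characterise the intervals between finitely axiomatisable logics and settle the finite-signature case of the Jackson–Lee question.

The main tool is a representation theorem for finitely axiomatisable logics. It is a modal counterpart of Peretyat'kin's theorem on Lindenbaum algebras of finitely axiomatisable first-order theories [19]. The difficulty is that we must account for *every* extension, including those determined by frames with non-standard counter values. We arrange that all non-trivial frames contain one fixed part, which already refutes whatever a non-standard point refutes.

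**Outline.** Section 2 collects definitions and the known facts we use. Section 3 contains the construction and the proofs. Section 4 discusses the limits of the method.

## 2 Modal Logics and Their Lattices of Extensions

**Definition 2.1.** A *logic* is a normal modal logic with one modality. The least logic containing $L\cup\Gamma$ is $L\oplus\Gamma$, and $\mathrm{NExt}\,L$ is the lattice of logics containing $L$, the inconsistent one included. A logic is *finitely axiomatisable* if it is $\mathbf K\oplus\varphi$ for some $\varphi$. We put
$$\mathit{alt}_2:=\neg(\Diamond(p\wedge q)\wedge\Diamond(p\wedge\neg q)\wedge\Diamond\neg p),\qquad \mathbf{K.alt}_2:=\mathbf K\oplus \mathit{alt}_2,\qquad \mathbf{Ver}:=\mathbf K\oplus\Box\bot.$$

The logic $\mathbf{Ver}$ is determined by a single point without successors, a *dead end*. Its only proper extension is inconsistent.

**Definition 2.2.** A *semilattice* $S$ is a join-semilattice with $0$. It is *distributive* if $a\le b\vee c$ implies $a=b'\vee c'$ for some $b'\le b$ and $c'\le c$. It is *computably enumerable* (c.e.) if it has a numbering in which join is computable and $\le$ is c.e. An *index* of $S$ consists of programs for these and a number for $0$. We write $\mathrm{Id}\,S$ for the lattice of non-empty ideals of $S$, and $\mathrm{Id}\,S+2$ for this lattice with a two-element chain added on top.

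The lattice $\mathrm{NExt}\,L$ is distributive and algebraic, and its compact elements are the logics $L\oplus\psi$ [5, Ch. 4]. So for finitely axiomatisable $L$ the compact elements are exactly the finitely axiomatisable extensions.

**Definition 2.3.** The *space of logics* is $\mathrm{NExt}\,\mathbf K$, viewed as a $\Pi^0_1$ subset of the Cantor space of all sets of formulas. The *Cantor–Bendixson rank* of a space $X$ is the least $\alpha$ with $X^{(\alpha)}=X^{(\alpha+1)}$. A point has *rank* $\alpha$ if it lies in $X^{(\alpha)}\setminus X^{(\alpha+1)}$.

If $L$ is finitely axiomatisable, then $\mathrm{NExt}\,L$ is clopen. Its topology is generated by the principal filters of compact elements and their complements, so it depends only on the lattice.

We use three known results.

- **(F1)** Every extension of $\mathbf{K.alt}_2$ is the logic of its Kripke frames, and hence of its rooted ones [2].
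- **(F2)** Every $\Pi^0_1$ subset of the Cantor space has Cantor–Bendixson rank at most $\omega_1^{CK}$ [15].
- **(F3)** There is a uniformly computable sequence of linear orders $(\mathbb N,\preceq_e)$ such that $\{e: {\preceq_e}\text{ is a well-order}\}$ is $\Pi^1_1$-complete [20, Ch. 16].

## 3 Having Countably Many Extensions is $\Pi^1_1$-complete

Fix an index of a c.e. distributive semilattice $S$. We turn it into a register machine, then into finitely many conditions on structures with unary functions, and finally into a modal formula. Every step is effective.

### 3.1 Encoding a Semilattice

**Definition 3.1.** Let $X$ be a directed graph in which each vertex has finitely many successors. A set $D\subseteq X$ is *stable* if, for every vertex $v$, we have $v\in D$ exactly when some successor of $v$ is in $D$. We write $\mathrm{Stab}\,X$ for the stable sets ordered by *reverse* inclusion.

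Unions of stable sets are stable. Our first lemma is an effective form of the theorem that distributive semilattices are direct limits of finite Boolean ones [4, 8]. The graph it builds is a Bratteli diagram [3].

**Lemma 1.** One can compute an acyclic graph $X$ on $\mathbb N$, given by a primitive recursive function listing the successors of each vertex, such that $\mathrm{Stab}\,X\cong\mathrm{Id}\,S$.

*Proof.* We build disjoint finite levels $V_0,V_1,\dots$, with edges from each level to the next. Each vertex $v$ has a label $\lambda(v)\in S$, equal to the join of the labels of its successors. For $A\subseteq V_i$, let $\lambda(A)$ be the join of the labels in $A$. For $j\ge i$, let $A^j$ be the set of vertices of $V_j$ reachable from $A$, so that $\lambda(A^j)=\lambda(A)$. We ensure two properties.

(a) Every element of $S$ is a label.

(b) If $A,C\subseteq V_i$ and $\lambda(A)\le\lambda(C)$, then $A^j\subseteq C^j$ for all large $j$.

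A step towards (a) copies the last level, joins each vertex to its copy, and adds a vertex with the next element of $S$ as its label.

For (b), suppose that $V_j$ is the last level and $u\in A^j\setminus C^j$. Since $\lambda(u)\le\lambda(C^j)$, distributivity gives $\lambda(u)=\bigvee_{w\in C^j}s_w$ with $s_w\le\lambda(w)$. We find such $s_w$ by search. The next level consists of a copy of each vertex other than $u$, and of new vertices $u_w$ labelled $s_w$. Each vertex other than $u$ has an edge to its copy, and both $u$ and $w$ have an edge to $u_w$. Then $A^{j+1}\setminus C^{j+1}$ is smaller than $A^j\setminus C^j$. Finitely many such steps achieve the inclusion, which then persists. The pairs $(A,C)$ to be treated are c.e., so we can interleave all the steps computably.

For an ideal $I$, the set $D_I=\{v:\lambda(v)\notin I\}$ is stable. By (a), $I\subseteq J$ if and only if $D_I\supseteq D_J$.

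Conversely, let $D$ be stable. A subset $A$ of a level is disjoint from $D$ if and only if $A^j$ is. So the elements lying below $\lambda(C)$, for some subset $C$ of a level that is disjoint from $D$, form an ideal $I$. If $v\notin D$, then $\lambda(v)\in I$. If $\lambda(v)\le\lambda(C)$ for such a $C$, we move both to a common level and apply (b). This gives $\{v\}^j\subseteq C^j$ for large $j$, so $v\notin D$. Hence $D=D_I$.

Finally, number the vertices level by level. The list of successors of $v$ is computable from $v$. Let $X$ consist of the pairs $(v,t)\in\mathbb N^2$, coded by numbers. If computing the list for $v$ takes more than $t$ steps, the only successor of $(v,t)$ is $(v,t+1)$. Otherwise its successors are the pairs $(v',0)$ with $v'$ on the list. This successor function is primitive recursive, and edges increase the lexicographic order. The stable sets of $X$ are the sets $D\times\mathbb N$ with $D$ stable in the original graph. ∎

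A *register machine* has finitely many states and transitions. A transition increments a register, decrements a non-zero register, or tests a register for zero. Several transitions may be enabled at once.

**Lemma 2.** One can compute a register machine $\mathcal M$ whose configuration graph $Y$ is acyclic and satisfies $\mathrm{Stab}\,Y\cong\mathrm{Id}\,S$.

*Proof.* Take $X$ from Lemma 1. The machine repeats the following pass. It computes the successors of the number in register 1 and chooses one of them, stopping if the choice fails. It then puts the chosen number in register 1, empties all other registers, and returns to its initial state.

Primitive recursive functions are computed by loop programs [17], and the choice can be made by a loop with an optional increment. So we may assume that each loop decrements, once per round, a register that its body does not otherwise touch. By induction on the nesting of loops, a pass ends or stops after finitely many steps, *whatever state and register contents it starts from*.

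Let *checkpoint* $n$ be the configuration with the initial state, $n$ in register 1, and all other registers empty. Every infinite computation meets infinitely many checkpoints. The checkpoints that can come next after checkpoint $n$ are the successors of $n$ in $X$. In particular, $Y$ is acyclic.

Let $D\subseteq Y$ be stable. Each element of $D$ starts an infinite computation inside $D$. So $D$ consists of the configurations from which a checkpoint in $D$ is reachable, and these checkpoints form a stable subset of $X$. Conversely, let $E\subseteq X$ be stable. The configurations from which a checkpoint in $E$ is reachable form a stable set, and its checkpoints are exactly $E$. Hence $\mathrm{Stab}\,Y\cong\mathrm{Stab}\,X$. ∎

### 3.2 Encoding a Machine

Let $\mathcal M$ have $\ell$ registers, let $p_1,\dots,p_\ell$ be distinct primes, and let $P$ be their product. Following Minsky and Conway [18, 6], we store the registers as the single number $\prod_i p_i^{r_i}$. Positive integers of this form are *clean*, and the others are *foreign*.

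From now on, a *configuration* is a pair $(q,v)$ with $v\ge1$, where $q$ is a state of $\mathcal M$ or one of two new states, $\mathsf{count}$ and $\mathsf{seed}$. When $q$ is a state of $\mathcal M$, we call the configuration clean or foreign according to $v$. Thus $Y$ is the set of clean configurations.

A *rule*
$$(q,ak+b)\Rightarrow(q_1,a_1k+b_1),\dots,(q_r,a_rk+b_r)$$
lists the *children* of $(q,ak+b)$ for every $k\ge0$. In our rules $b,b_i\ge1$, and $a,a_i$ are products of primes among $p_1,\dots,p_\ell$. The rules are as follows.

**(R1)** For each state $q$ of $\mathcal M$ and each $1\le b\le P$, there is a rule for $(q,v)$ with $v=Pk+b$. Each transition from a state $q'$ to $q$ that acts on register $i$ contributes:

- the child $(q',v/p_i)$, if it is an increment and $p_i\mid b$;
- the child $(q',p_iv)$, if it is a decrement;
- the child $(q',v)$, if it is a zero test and $p_i\nmid b$.

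**(R2)** The children of $(\mathsf{count},k+1)$ are $(\mathsf{count},k+2)$ and all $(\mathsf{seed},Pk+b)$ with $1<b\le P+1$ and $b$ coprime to $P$.

**(R3)** The children of $(\mathsf{seed},k+1)$ are all $(\mathsf{seed},p_i(k+1))$ and all $(q,k+1)$ with $q$ a state of $\mathcal M$.

The children of a clean configuration are thus its *predecessors* in $Y$. The children of a foreign configuration are foreign. Exactly one rule applies to each configuration $c$, so $c$ generates a tree $T(c)$.

Put $B:=T(\mathsf{count},1)$. The values of $\mathsf{seed}$ in $B$ are exactly the foreign numbers, and every residue class modulo $P$ contains infinitely many of these. Therefore:

> **(∗)** $B$ contains every foreign configuration and no clean one. Every rule is applied in $B$ with arbitrarily large $k$, so every state occurs in $B$ with arbitrarily large values.

We now realise such trees inside coloured structures with total unary functions. As in the usual modal encodings of register machines [5], points will refer to a chain of numbers. A configuration $(q,v)$ becomes a strip of $v+1$ points, along which one counter runs up to $v$ while another runs down from $v$.

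The functions are $o$, $\mathit{suc}$, $\mathit{pre}$, $m_p$ for $p\in\{p_1,\dots,p_\ell\}$, $x$, $y$, $\mathit{up}$, $\mathit{down}$, and enough functions $\mathit{ch}_i$ for the children in any rule. We write $a\cdot z+b$ for $\mathit{suc}^b(m_a(z))$, where $m_a$ is the appropriate composite of the $m_p$.

The colour of a point determines one of three sorts.

- A *number* is coloured as a zero or as a non-zero.
- A *node* is coloured by a rule.
- A *link* is coloured by a state and possibly a *tag*. A tag is either $\mathsf{root}$ or a pair $(\rho,i)$ naming the $i$-th child in the rule $\rho$.

We impose the following conditions on every point $z$.

**(A1)** The point $o(z)$ is a zero, and $o(z)=z$ if $z$ is a zero. For every function $e$ we have $o(e(z))=o(z)$.

**(A2)** Let $z$ be a number. Then $\mathit{suc}(z)$, $\mathit{pre}(z)$ and $m_p(z)$ are numbers, $\mathit{suc}(z)$ is not a zero, and
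$$\mathit{pre}(\mathit{suc}(z))=z,\qquad m_p(\mathit{suc}(z))=\mathit{suc}^p(m_p(z)),\qquad m_p(m_{p'}(z))=m_{p'}(m_p(z)).$$
If $z$ is not a zero, then $\mathit{suc}(\mathit{pre}(z))=z$. If $z$ is a zero, then $\mathit{pre}(z)=m_p(z)=z$, and $\mathit{ch}_1(z)$ is a link with state $\mathsf{count}$, tag $\mathsf{root}$ and $y$-value $\mathit{suc}(z)$.

**(A3)** Let $z$ be a link. Then $x(z)$ and $y(z)$ are numbers, and $z$ has a tag if and only if $x(z)$ is a zero. Moreover, $\mathit{up}(\mathit{down}(z))=z$. If $y(z)$ is a zero, then $\mathit{down}(z)$ is a node. Otherwise $\mathit{down}(z)$ is a link with the same state, $x$-value $\mathit{suc}(x(z))$ and $y$-value $\mathit{pre}(y(z))$.

**(A4)** Let $z$ be a link.

- If $z$ has no tag, then $\mathit{up}(z)$ is a link with non-zero $y$-value, and $\mathit{down}(\mathit{up}(z))=z$.
- If $z$ has tag $(\rho,i)$, then $\mathit{up}(z)$ is a node of colour $\rho$, and $\mathit{ch}_i(\mathit{up}(z))=z$.
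- If $z$ has tag $\mathsf{root}$, then $\mathit{up}(z)=o(z)$ and $\mathit{ch}_1(o(z))=z$.

**(A5)** Let $z$ be a node coloured by a rule $\rho$ of the form displayed above. Then $x(z)$ is a number, called the *parameter* of $z$. The point $\mathit{up}(z)$ is a link with state $q$, $x$-value $a\cdot x(z)+b$ and zero $y$-value, and $\mathit{down}(\mathit{up}(z))=z$. For $i\le r$, the point $\mathit{ch}_i(z)$ is a link with state $q_i$, tag $(\rho,i)$ and $y$-value $a_i\cdot x(z)+b_i$, and $\mathit{up}(\mathit{ch}_i(z))=z$.

**(A6)** Every function for which (A1)–(A5) specify no value at $z$ sends $z$ to $o(z)$.

These conditions amount to finitely many *clauses*, each of the form "$\theta(z)$" or "if $\theta(z)$, then $s(z)=t(z)$". Here $s$ and $t$ are *terms*, that is, composites of the functions, and $\theta$ is a Boolean combination of statements about the colours of terms. A *model* is a structure that satisfies the clauses and has exactly one zero, denoted $0$.

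**Numbers.** In a model, the points $\mathit{suc}^n(0)$ are distinct. We identify them with the natural numbers and call all other numbers *infinite*. On infinite numbers, $\mathit{suc}$ and $\mathit{pre}$ are mutually inverse. If $z$ is infinite, then $m_p(z)=\mathit{suc}^{pj}(m_p(\mathit{pre}^j(z)))$ for all $j$, so $m_p(z)$ is infinite too. Hence $a\cdot z+b$ is defined and infinite for every integer $b$. By (A2), the functions act on these points as they do on affine expressions.

**Occurrences.** A link with state $q$ and finite counters of sum $v$ lies on a unique strip, with counters $(0,v),(1,v-1),\dots,(v,0)$. We call this strip, together with the node below it, an *occurrence* of $(q,v)$. Every node with finite parameter belongs to an occurrence.

By (A5), each occurrence has the children prescribed by its rule. By (A4), each occurrence other than the one containing $\mathit{ch}_1(0)$ is the $i$-th child of a parent occurrence, and both $i$ and the parent are unique. So the descendants of an occurrence of $c$ are an image of $T(c)$. They form an exact copy of $T(c)$ unless the occurrence is its own proper ancestor.

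In particular, every model contains the same substructure, consisting of $\mathbb N$ and a copy of $B$. We call it the *core*. For a model $G$, let $D(G)$ be the set of clean configurations occurring in $G$.

**Lemma 3.** In any model, an occurrence outside the core has a state of $\mathcal M$, and so do all of its ancestors. The sets $D(G)$ are exactly the stable subsets of $Y$.

*Proof.* An occurrence of $(\mathsf{count},1)$ has no possible parent, so it is the root of $B$. The parent of any other $\mathsf{count}$-occurrence is a $\mathsf{count}$-occurrence of smaller value. The parent of a $\mathsf{seed}$-occurrence is a $\mathsf{count}$-occurrence or a $\mathsf{seed}$-occurrence of smaller value. So all of these lie in $B$. Since $B$ is closed under children, the first statement follows.

By (∗), an occurrence of a clean configuration $c$ lies outside the core. Its parent is therefore an occurrence of a successor of $c$ in $Y$. Its children include occurrences of all predecessors of $c$. Thus $D(G)$ is stable.

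Conversely, let $D$ be stable. For each $c\in D$, choose a computation $c=c_0\to c_1\to\cdots$ inside $D$. Form the union of the trees $T(c_0)\subseteq T(c_1)\subseteq\cdots$, where $T(c_j)$ is placed below the root of $T(c_{j+1})$. Take the disjoint union of these trees and $B$. Replace each vertex by its strip and node, add $\mathbb N$, and define the functions as (A1)–(A6) prescribe. The result is a model $G$ with $D(G)=D$. ∎

The harder direction is to show that, locally, a model carries no information beyond $D(G)$. For points $f\in F$ and $g\in G$, write $(F,f)\unrhd_d(G,g)$ if the following holds for all terms $s,t$ of length at most $d$:

- $t(f)$ and $t(g)$ have the same colour, and
- $s(f)=t(f)$ implies $s(g)=t(g)$.

**Lemma 4.** Let $G$ be a model, $g\in G$ and $d\ge1$. There is a set $E\subseteq D(G)$ with at most one element such that every model $F$ with $E\subseteq D(F)$ has a point $f$ with $(F,f)\unrhd_d(G,g)$.

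*Proof.* Let $Z$ be the set of points obtained from the numbers $0,\dots,d$ by terms of length at most $d$. It is a finite subset of the core.

In Cases 2–4 below, we choose $f$ together with a system of *names*. For each term $t$ of length at most $d$, the clauses assign the same name to $t(f)$ and $t(g)$, and this name determines the colour. It then suffices that different names denote different points of $F$. We take $E=\varnothing$ unless stated otherwise.

**Case 1: $g$ is in the core.** Take $f=g$.

**Case 2: $g$ belongs to an occurrence outside the core.** Let $\alpha$ be the ancestor $d$ generations above this occurrence, and let $c$ be its configuration. We claim that $F$ contains an exact copy of $T(c)$ that is disjoint from $Z$.

If $c$ is clean, put $E=\{c\}$. The descendants of any occurrence of $c$ in $F$ form an exact copy, since $Y$ is acyclic. They avoid the core by (∗).

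If $c$ is foreign, choose $j$ such that $Z$ meets no occurrence of depth at least $j$ in $B$. By Lemma 3, the ancestor $j$ generations above $\alpha$ is foreign too, so its configuration occurs in $B$. Descending from there along the same sequence of children, we reach an occurrence of $c$ of depth at least $j$. This proves the claim.

Let $f$ be the point of this copy that corresponds to $g$ along the path from $\alpha$. The names are the points of $T(c)$, the natural numbers, and the points of $Z$. They suffice for two reasons. A term of length at most $d$ cannot reach the top link of $T(c)$. Also, it can pass from a number to a point of another sort only at $0$, after which it stays in $Z$. By the claim, different names denote different points of $F$.

**Case 3: $g$ is an infinite number, or a link with two infinite counters.** If $g$ is a number, the names are finitely many expressions $a\cdot g+b$ and the points of $Z$. Take for $f$ a natural number so large that the corresponding values $af+b$ are positive, pairwise distinct and outside $Z$.

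If $g$ is a link, the names are:

- the links at most $d$ steps above or below $g$;
- finitely many expressions $a\cdot x(g)+b$ and $a\cdot y(g)+b$;
- the points of $Z$.

By (∗), $B$ has arbitrarily long strips with the state of $g$. Choose a link $f$ on such a strip with $x(f)$ sufficiently large and $y(f)$ sufficiently large relative to $x(f)$. The affine expressions then have distinct positive values outside $Z$. The named links are distinct and untagged, and their counters are too large for them to lie in $Z$.

**Case 4: $g$ is a node with an infinite parameter.** Each strip adjacent to $g$ is infinite, with one counter infinite and the other starting from $0$. The names are:

- the node itself;
- the first $d$ links on each adjacent strip;
- finitely many expressions $a\cdot x(g)+b$;
- the points of $Z$.

By (∗), $B$ contains a node $f$ of the same colour with an arbitrarily large parameter. If the parameter is large enough, all strips adjacent to $f$ have more than $2d$ links, and the affine expressions have distinct positive values outside $Z$. The named node and links are distinct because $B$ is a tree. Each has a large parameter or counter, so none lies in $Z$.

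**Case 5: $g$ is a link with exactly one infinite counter.** Move up if $x(g)$ is finite, and down if $y(g)$ is finite. After finitely many steps we reach a node $g'$ with an infinite parameter. We cannot reach $0$ instead, because the strip below $0$ is finite. So $g=t(g')$ for some term $t$. Apply Case 4 to $g'$, with $d$ increased by the length of $t$, to obtain $f'$. Then take $f=t(f')$. ∎

### 3.3 Encoding Models with One Modality

The last step is a simulation in the style of Thomason [22] and of Kracht and Wolter [14], adjusted so that each point has at most two successors.

List the functions as $e_1,\dots,e_N$. Choose distinct positive integers $n(\kappa,i)$ for all colours $\kappa$ and all $0\le i\le N$. The *code* $\widehat G$ of a model $G$ is the following Kripke frame. It has one dead end $*$. For each $z\in G$ of colour $\kappa$, it has points $(z,i,j)$ with $0\le i\le N$ and $0\le j\le n(\kappa,i)$. Write $[z,i]$ for $(z,i,n(\kappa,i))$. The edges are:

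- for $j>0$, the point $(z,i,j)$ sees $(z,i,j-1)$ and $*$;
- for $i<N$, the point $(z,i,0)$ sees $[z,i+1]$ and $[e_{i+1}(z),0]$;
- the point $(z,N,0)$ sees only $[z,0]$.

The first successor listed in each case arranges the points over $z$ into a cycle.

The *type* of $(z,i,j)$ is $(\kappa,i,j)$, and the dead end has a type of its own. Types are definable in all codes by variable-free formulas. Put $\beta_0:=\Diamond\top\wedge\neg\Diamond\Box\bot$ and $\beta_{j+1}:=\Diamond\Box\bot\wedge\Diamond\beta_j$. Then $\beta_j$ holds exactly at the points with last coordinate $j$. The following formulas therefore define the types:
$$\tau_*:=\Box\bot,\qquad \tau_{\kappa,i,0}:=\beta_0\wedge\Diamond\beta_{n(\kappa,i+1)}\quad(i<N),$$
$$\tau_{\kappa,N,0}:=\beta_0\wedge\Box\beta_{n(\kappa,0)},\qquad \tau_{\kappa,i,j+1}:=\Diamond\Box\bot\wedge\Diamond\tau_{\kappa,i,j}.$$

Let $\eta_\kappa:=\tau_{\kappa,0,n(\kappa,0)}$ and $\eta:=\bigvee_\kappa\eta_\kappa$. For a type $\tau\neq\tau_*$, let $\tau^+$ be the next type on its cycle. Define
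$$\bigcirc\psi:=\bigvee_{\tau\ne\tau_*}\bigl(\tau\wedge\Diamond(\tau^+\wedge\psi)\bigr),\qquad \langle e_i\rangle\psi:=\bigvee_\kappa\bigl(\eta_\kappa\wedge\bigcirc^{r(\kappa,i)}\Diamond(\eta\wedge\psi)\bigr),$$
where $r(\kappa,i)$ is the number of steps from $[z,0]$ to $(z,i-1,0)$ along the cycle of a point $z$ of colour $\kappa$. By composing the operators $\langle e_i\rangle$ we get an operator $\langle t\rangle$ for each term $t$. A condition $\theta$ on colours translates to a variable-free formula $\widehat\theta$, built from the formulas $\langle t\rangle\eta_\kappa$.

Let $\Phi_S$ be the conjunction of the following axioms.

1. The formula $\mathit{alt}_2$, and the statement that exactly one type formula holds.
2. For each $\tau\ne\tau_*$, the formulas $\tau\to\Box\bigvee\Sigma_\tau$ and, for every $\sigma\in\Sigma_\tau$,
$$\tau\to\Diamond\sigma\wedge\bigl(\Diamond(\sigma\wedge p)\to\Box(\sigma\to p)\bigr).$$
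Here $\Sigma_\tau$ is $\{\tau^+,\tau_*\}$, $\{\tau^+,\eta\}$ or $\{\tau^+\}$, according to the three cases in the definition of the edges.
3. For each $\tau\neq\tau_*$, the formula $\tau\wedge p\to\bigcirc^{r}p$, where $r$ is the length of the cycle of $\tau$.
4. For each type $\tau$ with positive last coordinate, the formula $\tau\wedge\Diamond(\Box\bot\wedge p)\to\bigcirc^r\langle o\rangle\Diamond(\Box\bot\wedge p)$, where $r$ is the number of steps from $\tau$ to the $\eta$-type on its cycle.
5. For each clause, the formula $\eta\to\widehat\theta$ or $\eta\wedge\widehat\theta\to(\langle s\rangle p\leftrightarrow\langle t\rangle p)$, according to its form.

Put $L_S:=\mathbf K\oplus\Phi_S$.

**Lemma 5.** The code of every model validates $L_S$. Every rooted frame for $L_S$ is a single dead end or the code of a model.

*Proof.* The first statement is immediate from the definitions.

For the second, take a rooted frame for $L_S$ whose root is not a dead end. By axioms 1 and 2, every point has one type, exactly one successor of each prescribed kind, and no other successors. So $\bigcirc$ is interpreted by a function on the points that are not dead ends. By axiom 3, these points split into disjoint cycles, each running once through the types of one colour.

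The $\eta$-points, with the functions interpreting the operators $\langle e_i\rangle$, thus form a structure. It satisfies the clauses by axiom 5. The frame is rooted, so by (A1) this structure has one zero and is a model. By axiom 4, every dead end equals the one seen from the $\eta$-point representing $0$. Hence the frame is the code of this model. ∎

**Lemma 6.** Suppose that $(F,f)\unrhd_d(G,g)$. If a formula of modal depth at most $d$ can be refuted at $(g,i,j)$ in $\widehat G$, then it can be refuted at $(f,i,j)$ in $\widehat F$.

*Proof.* Put $\pi(t(f))=t(g)$ for terms $t$ of length at most $d$. This map is well defined and preserves colours. Extend it to the codes by $\pi(z,i',j')=(\pi(z),i',j')$ and $\pi(*)=*$.

Each edge of a code applies at most one function. So $\pi$ is defined on all points within $d$ steps of $(f,i,j)$. At points within fewer than $d$ steps, it maps successor sets onto successor sets. Pulling back the refuting valuation along $\pi$ proves the lemma. ∎

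**Theorem 1.** From an index of a c.e. distributive semilattice $S$, one can compute an axiom for a logic $L_S\supseteq\mathbf{K.alt}_2$ such that $\mathrm{NExt}\,L_S\cong\mathrm{Id}\,S+2$.

*Proof.* For a clean configuration $c=(q,v)$, consider the condition "$z$ is a link with state $q$, $x(z)=0$ and $y(z)=v$". It is a condition on colours, since $y(z)=v$ says that $\mathit{pre}^v(y(z))$ is a zero and $\mathit{pre}^{v-1}(y(z))$ is not. Let $\gamma_c$ be the conjunction of $\eta$ with its translation. Then $\widehat G$ validates $\neg\gamma_c$ if and only if $c\notin D(G)$.

For a stable set $D\subseteq Y$, put
$$L^D:=L_S\oplus\{\neg\gamma_c: c\in Y\setminus D\}.$$
A code $\widehat G$ validates $L^D$ exactly when $D(G)\subseteq D$. By Lemma 3, $L^D\subseteq L^{D'}$ if and only if $D\supseteq D'$. Each $L^D$ is properly contained in $\mathbf{Ver}$, and an extension containing $\Box\bot$ is $\mathbf{Ver}$ or inconsistent. In view of Lemma 2, it remains to show that every $L\supseteq L_S$ with $\Box\bot\notin L$ is some $L^D$.

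Let $\mathcal F$ be the class of models whose codes validate $L$. It is non-empty by (F1) and Lemma 5. Let $D$ be the union of the sets $D(F)$ for $F\in\mathcal F$. This set is stable. Every rooted frame for $L$ validates $L^D$, so $L^D\subseteq L$ by (F1).

Now let $\psi\notin L^D$. By (F1) and Lemma 5, $\psi$ is refuted either at a dead end or at a point $(g,i,j)$ of a code $\widehat G$ with $D(G)\subseteq D$. In the first case, $\psi$ is refuted in every code. In the second, apply Lemma 4 with $d$ exceeding the modal depth of $\psi$. The resulting set $E\subseteq D$ has at most one element, so $E\subseteq D(F)$ for some $F\in\mathcal F$. By Lemma 6, $\psi$ is refuted in $\widehat F$. In both cases $\psi\notin L$. Hence $L=L^D$. ∎

### 3.4 Counting the Extensions

Let $Q$ be a computable partial order. Its finitely generated up-sets, under union, form a c.e. distributive semilattice. The ideals of this semilattice correspond to arbitrary up-sets of $Q$. We write $L_Q$ for the logic that Theorem 1 assigns to it.

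**Theorem 2.** The following problems about a formula $\varphi$ are $\Pi^1_1$-complete, even when $\mathbf K\oplus\varphi$ is required to contain $\mathbf{K.alt}_2$.

1. Does $\mathbf K\oplus\varphi$ have only countably many normal extensions?
2. Is every normal extension of $\mathbf K\oplus\varphi$ finitely axiomatisable?

*Proof.* The set of extensions is $\Pi^0_1$ uniformly in $\varphi$. It is countable if and only if it has no non-empty perfect subset. All its members are finitely axiomatisable if and only if there is no strictly increasing sequence of finitely axiomatisable extensions. Both conditions are $\Pi^1_1$.

For hardness, take $\preceq_e$ from (F3). Let $Q_e$ be $\mathbb N$ with the order in which $m\sqsubseteq n$ if and only if $m\le n$ and $m\preceq_e n$.

Suppose that $\preceq_e$ is a well-order. Then every infinite sequence has a subsequence that is non-decreasing in both orders. So $Q_e$ is a well-quasi-order and all its up-sets are finitely generated. Every element of $\mathrm{NExt}\,L_{Q_e}$ is then compact, and both answers are positive.

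Otherwise there is a $\preceq_e$-descending sequence. It has a subsequence that increases in the usual order, and this subsequence is an infinite antichain of $Q_e$. Its subsets generate $2^{\aleph_0}$ different up-sets, so both answers are negative. ∎

**Theorem 3.** The space of normal modal logics has Cantor–Bendixson rank $\omega_1^{CK}$, and so does its subspace $\mathrm{NExt}\,\mathbf{K.alt}_2$. The ranks of finitely axiomatisable logics outside the perfect kernel are exactly the computable ordinals.

*Proof.* The upper bounds follow from (F2).

Let $\alpha$ be a computable ordinal, and let $Q$ be a computable well-order of type $\omega^\alpha$. Its up-sets are the final segments $\{\gamma\in Q:\gamma\ge\beta\}$ for $\beta\le\omega^\alpha$, and all of them are finitely generated. So $\mathrm{NExt}\,L_Q$ is homeomorphic to the ordinal space $\omega^\alpha+1$ together with two isolated points. The logic $L_Q$ corresponds to the empty up-set, that is, to the point $\omega^\alpha$, which has rank $\alpha$. Since $\mathrm{NExt}\,L_Q$ is clopen, $L_Q$ has rank $\alpha$ in both spaces. ∎

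**Corollary 1.** A lattice is isomorphic to an interval between two finitely axiomatisable logics if and only if it is isomorphic to $\mathrm{Id}\,S$ for a c.e. distributive semilattice $S$ with a greatest element.

*Proof.* Such an interval $[L,L']$ is distributive and algebraic. Its compact elements are the logics $L\oplus\psi$ with $\psi\in L'$. They form a c.e. distributive semilattice with greatest element $L'$. Conversely, Theorem 1 gives $\mathrm{Id}\,S\cong[L_S,L^\varnothing]$. If $S$ has a greatest element, then $L^\varnothing$ is compact and hence finitely axiomatisable. ∎

An *independent system* for a variety is an infinite set of identities whose subsets define pairwise distinct subvarieties. Jackson and Lee [9, Question 6.4(i)] asked whether every variety with uncountably many subvarieties has one.

**Corollary 2.** There is a finitely based variety in a finite signature that has $2^{\aleph_0}$ subvarieties and no independent system.

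*Proof.* Take the variety of modal algebras for $L_{\mathbb Q}$, where $\mathbb Q$ has its usual order. Its subvarieties form a chain of size $2^{\aleph_0}$. We conclude as in [1]: of any two identities, one implies the other in this variety, so no independent system exists. ∎

## 4 Discussion

By Theorem 2, no arithmetical or even $\Sigma^1_1$ condition on the axioms characterises the logics with countably many extensions. Table 1 compares our results with the known positive cases.

| Finitely axiomatisable logics above | $\mathbf{K.alt}_1$ | $\mathbf{S4.3}$ | $\mathbf{K.alt}_2$, $\mathbf K$ | $\mathbf{K4}$, $\mathbf{S4}$ |
|---|---|---|---|---|
| Countably many extensions | always [21, 2] | always [7] | $\Pi^1_1$-complete (Thm. 2) | ? |
| All extensions finitely axiomatisable | always [21, 2] | always [7] | $\Pi^1_1$-complete (Thm. 2) | ? |

*Table 1: The two decision problems. A question mark means that we do not know the exact complexity.*

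Some change at the top of the lattice in Theorem 1 is unavoidable. By Makinson's theorem [16], every consistent logic lies below one of two maximal ones, so no lattice with three coatoms is of the form $\mathrm{NExt}\,L$.

The proof depends on bounded branching. This makes every extension Kripke complete and lets a formula inspect only finitely many points, so Lemma 4 is enough to classify the extensions. A rooted transitive frame of bounded branching is finite, and the construction therefore does not transfer to $\mathbf{K4}$, $\mathbf{S4}$ or intermediate logics. Corollary 2 also leaves the Jackson–Lee question unanswered in its original setting of monoids.
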